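\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\dirpc}{p_c^{\rightarrow}}
\newcommand{\tom}{\widetilde{\omega}}

\title{Directed fractal percolation in two and three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
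Chayes proved that planar fractal percolation contains no directed path, however close the retention probability $p$ is to one. Ganguly, Ginsburg and Jing recently constructed directed paths in an anisotropic variant in high dimensions, and asked what happens in low dimensions. We show that Mandelbrot's original model in $\R^3$ already has a directed phase, and we identify this phase exactly. The limit set contains the graph of a continuous function $\R\to\R^2$ if and only if $p$ is at least the critical probability of \emph{undirected} fractal percolation in the \emph{plane}. In particular, directed percolation occurs at its critical point. In every dimension, directed paths in $\R^{d+1}$ require undirected connectivity in $\R^d$, provided time is not subdivided more finely than space. When it is subdivided more finely, we show that directed percolation occurs for $p$ near one in every dimension, including the plane, where it had been expected to fail. This determines all parameters for which the unrectifiable model of Ganguly, Ginsburg and Jing has a phase transition.
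\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A path in a random medium is directed if one of its coordinates can serve as time. In Bernoulli percolation, this constraint raises the critical probability but leaves a supercritical phase. In a medium with holes at every scale, it can destroy that phase altogether. The basic example is \emph{fractal percolation}, the random Cantor set of Mandelbrot \cite{Man74}; see \cite{KT25} for a survey. In this paper we determine when the model has a directed phase, and we locate the transition exactly in dimension three.

\subsection{Fractal percolation}

Fix integers $d\ge1$ and $a,b\ge2$, and let $p\in(0,1)$. We write points of $\R^{d+1}$ as $(x,t)$ and call $t\in\R$ time. A \emph{cube} of level $k$ is a set $x+[0,b^{-k}]^d$ with $x\in b^{-k}\Z^d$. A \emph{slot} of level $k$ is an interval $t+[0,a^{-k}]$ with $t\in a^{-k}\Z$. A \emph{box} is the product of a cube and a slot of the same level.

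Each box of level $k\ge1$ is independently \emph{retained} with probability $p$, and \emph{deleted} otherwise. A box is \emph{open} if every box of positive level containing it, itself included, is retained. Let $A_n$ be the union of the open boxes of level $n$, and set
\[
A:=\bigcap_{n\ge1}A_n\subset\R^{d+1}.
\]
For $a=b$ this is Mandelbrot's model in dimension $d+1$. The same construction with cubes in place of boxes gives sets $F_n$ and $F=\bigcap_nF_n$ in $\R^d$, which is Mandelbrot's model in dimension $d$.

\subsection{Percolative properties}

A \emph{continuum} is a compact connected set with more than one point. Define
\[
p_c(d):=\inf\{p:\P(F\text{ contains a continuum})>0\},
\]
with $\inf\varnothing=1$, so that $p_c(1)=1$. We use the following description of the planar phase transition, due to Chayes, Chayes and Durrett, Dekking and Meester, and Meester.

\begin{theorem}[\cite{CCD88,DM90,Mee92}]\label{t:ccd}
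We have $p_c(2)\in(0,1)$. If $d=2$ and $p\ge p_c(2)$, then with positive probability $F\cap[0,1]^2$ contains a path joining the left and right sides of the square, and almost surely $F$ has an unbounded component.
\end{theorem}

\begin{definition}
A \emph{directed path} is the graph $\{(x(t),t):t\in J\}$ of a continuous function $x:J\to\R^d$ on a nondegenerate interval $J$. We let $\dirpc(d)$ be the infimum of those $p$ for which $A$ contains an unbounded directed path with positive probability.
\end{definition}

Chayes \cite{Cha95} discovered that Mandelbrot's planar model has no directed crossing for any $p<1$. Chayes, Pemantle and Peres \cite{CPP97} extended this to level-dependent retention probabilities, for paths that may move up, down and to the right. In our notation, $\dirpc(1)=1$ when $a=b$. Moreover, every crossing in the plane must be tortuous \cite{Cha96}. The following obstruction holds in all dimensions.

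\begin{theorem}[\cite{BJJ}]\label{t:bjj}
If $a=b$, then almost surely $A$ meets every Lipschitz curve in a set of one-dimensional Hausdorff measure zero.
\end{theorem}

On the positive side, Ganguly, Ginsburg and Jing \cite{GGJ26} lifted the undirected paths of Ding, Gwynne and Zhuang \cite{DGZ26} to one dimension higher. They proved that for $b=8$ and $a=10$, directed percolation occurs for any given $p$ once $d$ is large enough. Their construction uses both the high dimension and the inequality $a>b$.

\subsection{The directed threshold in dimension three}

Our main result shows that neither feature is needed.

\begin{theorem}\label{t:main}
Let $d=2$.
\begin{enumerate}[label=(\alph*)]
\item If $p\ge p_c(2)$, then almost surely $A$ contains the graph of a continuous function $\R\to\R^2$.
\item If $p<p_c(2)$ and $a\le b$, then almost surely $A$ contains no directed path.
\end{enumerate}
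In particular, the directed critical probability of Mandelbrot percolation in $\R^3$ equals the undirected critical probability of Mandelbrot percolation in $\R^2$.
\end{theorem}

The transition is as abrupt as possible. Below the threshold there is no directed path of any positive duration, and at the threshold there is a bi-infinite one. Everything known about $p_c(2)$ now applies to the directed problem. For example, the directed threshold lies between $0.784$ and $0.940$ when $a=b=3$ \cite{Don15}. As $a=b\to\infty$, it tends to the threshold of ordinary site percolation on $\Z^2$ \cite{CC89}.

Part (b) is a case of the next theorem. For $d=1$ and $a=b$, it recovers the absence of directed paths in the plane.

\begin{theorem}\label{t:absence}
Let $d\ge1$ and $a\le b$. If $p<p_c(d)$, then almost surely $A$ contains no directed path.
\end{theorem}

\subsection{Unrectifiable directed fractal percolation}

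The model of \cite{GGJ26} also limits the speed of a path. An \emph{$n$-lattice path} is a linearly interpolated path in $b^{-n}\Z^d\times a^{-n}\Z$ with steps $(\pm b^{-n}\mathbf e_i,\,a^{-n})$. Let $\theta(n,M)$ be the probability that $A_n$ contains an $n$-lattice path joining the $\ell^1$-spheres of radii $1$ and $M$ about the origin. Following \cite{GGJ26}, we say that \emph{unrectifiable directed percolation} occurs if $\inf_{n,M\ge1}\theta(n,M)>0$. Whether it can occur in low dimensions is left open there, and the planar case is traced to \cite[Question 7.7]{KT25}.

\begin{theorem}\label{t:aniso}
Let $d\ge1$.
\begin{enumerate}[label=(\alph*)]
\item If $a>b$, then for all $p$ sufficiently close to $1$ we have $\theta(n,M)\ge\frac12$ for all $n,M\ge1$. Moreover, almost surely $A$ contains the graph of a function $\R\to\R^d$ that is H\"older continuous with exponent $\log b/\log a$.
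\item If $a\le b$, then $\theta(n,2)\to0$ as $n\to\infty$, for every $p<1$.
\end{enumerate}
\end{theorem}

If we fix some of the spatial coordinates of $A$, the resulting set contains a copy of the lower-dimensional model. The three theorems therefore give the following.

\begin{corollary}
We have $\dirpc(d)<1$ if and only if $d\ge2$ or $a>b$. Unrectifiable directed percolation occurs for some $p<1$ if and only if $a>b$.
\end{corollary}

\begin{remark}[The planar case]
It is remarked in \cite{GGJ26} that Chayes's argument should exclude directed connectivity in the plane for every choice of side lengths. For lattice paths as above, which may move both left and right, Theorem \ref{t:aniso} with $d=1$ shows that this is not so. Chayes's argument finds a speed limit at a fine level $k$ and improves it at coarser levels. When $a>b$, that limit carries a factor $(a/b)^k$, which can outweigh the improvement. Undirected crossings of the anisotropic planar model were studied in \cite{FF25}.
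\end{remark}

\begin{remark}[Conventions]
In \cite{GGJ26}, boxes of level $0$ may also be deleted. Also, the limit set is formed by intersecting the unions of retained boxes level by level, which can add points on grid hyperplanes. The proof of Theorem \ref{t:aniso} applies to that convention as well. One includes level $0$ in the definition of a damaged block, and notes that Theorem \ref{t:bjj} is proved in \cite{BJJ} for the larger set.
\end{remark}

\begin{remark}[Beyond $d=2$]
For $d\ge3$ and $a\le b$ we obtain only $p_c(d)\le\dirpc(d)\le p_c(2)$. We do not know whether the first inequality is an equality. Our proof uses that crossings of a square in two different sections must intersect.
\end{remark}

\subsection{Proof ideas}

Each horizontal section of $A$ is a copy of $F$, whose $k$th level is resampled at the multiples of $a^{-k}$. A directed path is a walker who survives in this changing environment. Below $p_c(d)$, every section confines the walker. This imposes a speed limit, and Theorem \ref{t:bjj} then gives Theorem \ref{t:absence}.

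The main difficulty is Theorem \ref{t:main}(a). We cannot hope for a sufficient condition that is stable under small changes of $p$, since the conclusion fails just below $p_c(2)$. We work instead with connectivity events of the limit set $F$ itself. Any finite list of such events is unlikely to change over a very short time. The walker alternates between two activities.

\smallskip\noindent\textbf{Waiting.} To survive for a prescribed time, the walker enters a small square and solves a rescaled copy of the whole problem there. Such an attempt can fail with a fixed probability. However, an exploration argument shows that every continuum in a section has very many small squares attached to it, which provide independent attempts.

\smallskip\noindent\textbf{Moving.} To pass from one such square to the next, the walker follows a continuum in a section. This motion has to be spread over positive time, and it has no redundancy. On the other hand, we may make it as fast as we like, and hence as reliable as we like. Each move is in turn split into smaller moves and waits.

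\smallskip
Theorem \ref{t:aniso}(a) has a separate and shorter proof. When $a>b$, a path of unit speed at one scale looks slow at a much finer scale. It therefore has speed to spare for avoiding the holes there.

\subsection{Organization of the paper}

Section \ref{s:prelim} contains notation and planar estimates. Theorem \ref{t:main}(a) is proved in Section \ref{s:exist}. Theorems \ref{t:absence} and \ref{t:aniso}(b) are proved in Section \ref{s:absence}, and Theorem \ref{t:aniso}(a) in Section \ref{s:aniso}. Appendix \ref{a:cross} proves a crossing estimate.

\section{Elements of planar fractal percolation and a priori estimates}\label{s:prelim}

\subsection{General notation}

Distances are measured in the $\ell^\infty$ norm, and $B(S,r)$ is the closed $r$-neighborhood of $S$. Constants $c,C$ may depend on $a,b,d,p$ and may change from line to line. We use Harris's inequality for increasing events, and three standard facts from topology.
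\begin{enumerate}[label=(T\arabic*)]
\item\label{T1} Hausdorff limits of compact connected sets are connected. In particular, if two points lie in one component of each member of a decreasing sequence of compact sets, then they lie in one component of the intersection.
\item\label{T2} If $X\subset\R^d$ is closed and connected, and a closed ball $B$ contains $z\in X$ but not all of $X$, then the component of $z$ in $X\cap B$ meets $\partial B$.
\item\label{T3} In a rectangle, a continuum joining the left and right sides meets every continuum joining the top and bottom.
\end{enumerate}
In the rest of this section and in Section \ref{s:exist}, we assume $d=2$ and $p\ge p_c(2)$. Cubes are then called squares.

\subsection{Sections}

Let $\T:=\Z[1/a]$. To each $u\in\T$ we attach two \emph{instants}, $u+$ and $u-$. A slot contains $u+$ if it contains $[u,u+\e]$ for some $\e>0$, and similarly for $u-$. An instant $t$ lies in exactly one slot of each level. The boxes in these slots form a planar fractal percolation configuration, which we call the \emph{section} at $t$. Its limit set $F(t)$ has the law of $F$, and $F(u\pm)\times\{u\}\subset A$.

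\begin{lemma}[Stability]\label{l:stable}
Let $\Pi$ be a measurable function of a planar configuration that takes finitely many values. Then $\P(\Pi(s)\ne\Pi(t))\to0$ as $\ell\to\infty$, uniformly over instants $s,t$ in a common slot of level $\ell$.
\end{lemma}

\begin{proof}
The two sections share their first $\ell$ levels. Outside an event of arbitrarily small probability, $\Pi$ agrees with a function of finitely many levels.
\end{proof}

A box lies \emph{over} a square $Q$ if its cube is contained in $Q$. If $Q$ has level $j\ge0$, let $A_Q$ be the limit set built only from the boxes of level greater than $j$ over $Q$. Define $F_Q\subset Q$ and $F_Q(t)$ in the same way.

\subsection{Crosses and nets}

If some component of $F_Q$ meets all four sides of $Q$, we call it the \emph{cross} of $Q$ and denote it by $K_Q$. By \ref{T3} it is unique. Also by \ref{T3}, \emph{crosses of the same square at any two instants intersect}.

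When a level $n$ has been fixed, squares of level $n$ are called \emph{cells}. A \emph{chain} is a sequence of distinct cells in which consecutive cells share an edge, and \emph{clusters} are defined by the same adjacency. Almost surely no vertex of any square lies in $F$. Hence
\begin{equation}\label{e:chain}
\text{any two open cells meeting a continuum $K\subset F$ are joined by a chain of such cells.}
\end{equation}
The same holds for $F_Q$ and the cells inside $Q$.

The following estimate of Russo--Seymour--Welsh type goes back to \cite{CCD88,DM90}. Appendix \ref{a:cross} gives a short derivation from Theorem \ref{t:ccd}.

\begin{lemma}\label{l:cross}
Let $R$ be an axis-parallel rectangle. With positive probability, $F\cap R$ contains a path joining the left and right sides of $R$. The same holds for the top and bottom.
\end{lemma}

Suppose $R$ is a union of squares of one level. Apply the lemma to a longer and thinner rectangle, and use \eqref{e:chain}. We find that, with positive probability, $R$ is crossed in the required direction by a chain of open level-$n$ cells for all large $n$.

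For a square $W$ of level $k$, let $W^*$ be the $5\times5$ block of level-$k$ squares centered at $W$. We say that $W^*$ carries a \emph{net} if, when the levels $1,\dots,k$ are ignored, each of its five rows and five columns is crossed lengthwise by a chain of open level-$n$ cells for every $n>k$. By Harris's inequality and scaling, this event has a probability
\[
\nu>0
\]
that does not depend on $W$. The middle row and column show that $W$ has a cross whenever $W^*$ carries a net.

\section{Directed paths in dimension three}\label{s:exist}

In the first two subsections, $Q=[0,1]^2$ unless stated otherwise. A square $W\subset Q$ is \emph{active} at an instant if it is open and has a cross in that section. The square $Q$ itself counts as open. For an active square $W$, let
\[
K_W^r:=\text{the component of }F_Q\cap B(W,r)\text{ containing }K_W.
\]

\subsection{Analysis of a single section}

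A \emph{marking} of level $k$ is a family of events $\mathcal M_W$, indexed by the level-$k$ squares $W\subset Q$, with two properties. The event $\mathcal M_W$ depends only on boxes of level greater than $k$ over $W$, and $\P(\mathcal M_W)\ge1-\nu/2$. These events need not be monotone, and they may involve boxes at any time.

\begin{proposition}\label{p:attach}
Let $\eta,\delta>0$. The following holds for all sufficiently large $k$, for any instant, and for any collection of at most $a^k$ markings of level $k$. With probability at least $1-\delta$, for each marking $\mathcal M$ and each point $z$ on a continuum in $F_Q$ of diameter at least $\eta$, there is an active square $W$ of level $k$ such that $\mathcal M_W$ occurs and $z\in K_W^\eta$.
\end{proposition}

We first prove a version at finite depth. Fix $j\ge1$. Let $R$ be a vertical stack of three level-$j$ squares at distance at least $2b^{-j}$ from $\partial Q$. Let $R^+$ be $R$ with one more level-$j$ square on top. A \emph{crossing cluster} is a cluster of open level-$n$ cells in $R$ that joins its left and right sides.

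\begin{lemma}\label{l:attach}
As $k\to\infty$, the following event has probability tending to $1$, uniformly in $n>k$, in the instant, and in the collection of at most $a^k$ markings. For each crossing cluster and each marking $\mathcal M$, there is an active level-$k$ square $W\subset R^+$ such that $\mathcal M_W$ occurs and $K_W$ is connected to the cluster in $F_n\cap R^+$.
\end{lemma}

\begin{proof}
\textbf{Step 1: Exploration.}
Let $\gamma$ be a chain in $R$ that meets the leftmost column of cells only in its first cell, and the rightmost column only in its last. It divides the other cells of $R^+$ into those \emph{above} and those \emph{below} it. No cell above shares an edge with a cell below.

Each crossing cluster contains a unique lowest such chain; see \cite[Section 2.3]{Kes82}. Let $E_\gamma$ be the event that $\gamma$ is open and is the lowest crossing of its cluster. This event is determined by the states of the cells on or below $\gamma$. Indeed, a lower crossing belongs to the cluster of $\gamma$ exactly when it is joined to $\gamma$ through such cells.

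Call a square of level at most $n$ \emph{explored} if it contains a cell of $R^+$ on or below $\gamma$. Obtain $\tom$ from the true configuration $\omega$ by independently resampling the explored squares of our section. Conditionally on $E_\gamma$, the configuration $\tom$ has the original law.

The cells of $R^+$ in a given square form a rectangle. So an explored square that contains a cell above $\gamma$ also contains a cell of $\gamma$, and is therefore retained in $\omega$. Thus, on $E_\gamma$,
\begin{equation}\label{e:dom}
\text{a square that contains a cell above $\gamma$ and is retained in $\tom$ is retained in $\omega$.}
\end{equation}

With probability at least some $c_R>0$ independent of $n$, the configuration $\tom$ has an open chain crossing $R$ from top to bottom. Follow this chain from the top until it meets $\gamma$. By \eqref{e:dom}, the cluster of $\gamma$ in $\omega$ then reaches the top of $R$. At most one crossing cluster can do so, and hence
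\begin{equation}\label{e:count}
\sum_\gamma\P(E_\gamma)\le 1/c_R.
\end{equation}

\textbf{Step 2: Finding room above $\gamma$.}
Put $h:=k-\lceil\sqrt k\rceil$, and take $k$ so large that $h\ge j$ and $b^{k-h}\ge10$. The \emph{core} of a level-$h$ square $S$ consists of the level-$k$ squares $W$ with $W^*\subset S$. Call $\gamma$ \emph{exposed} if every column of level-$h$ squares in $R^+$ contains a core square $W$ such that
\begin{itemize}
\item $W$ lies entirely above $\gamma$, and
\item $W$ shares an edge with a level-$k$ square containing a cell of $\gamma$.
\end{itemize}

Let $\mathcal P$ be the event that the lower side of every level-$h$ square $S\subset R^+$ is straddled by a vertical run of six deleted level-$k$ squares, three on each side, with the top one in the core of $S$. Then
\[
\P(\mathcal P^c)\le b^{2h}\bigl(1-(1-p)^6\bigr)^{b^{k-h}-4}\longrightarrow0.
\]

On $\mathcal P$, every open crossing $\gamma$ is exposed. To see this, suppose some column contains no square $W$ as above. A level-$k$ square of $R^+$ that contains no cell of $\gamma$, and shares an edge with a square lying above $\gamma$, itself lies above $\gamma$. So in this column, if one square of a core lies above $\gamma$, then the whole core does. The top core lies above $\gamma$. Deleted squares contain no cell of $\gamma$, so the runs pass this property from each core to the next. The last run passes it to a square touching the bottom of $R$, which is impossible.

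\textbf{Step 3: Independent attempts.}
Fix an exposed $\gamma$ and a marking $\mathcal M$. In each of the $b^{h-j}$ columns, choose a square $W$ as in Step 2. Call $W$ a \emph{success} if, in $\tom$,
\begin{enumerate}[label=(\roman*)]
\item all squares of levels $h+1,\dots,k$ containing a square of $W^*$ are retained, and
\item $W^*$ carries a net and $\mathcal M_W$ occurs.
\end{enumerate}
Given $E_\gamma$, the attempts in different columns are independent. Each succeeds with probability at least $p^{25\lceil\sqrt k\rceil}\nu/2$.

Suppose $W$ is a success. The level-$h$ square containing $W^*$ contains a cell of $\gamma$, so it is open in $\omega$. By \eqref{e:dom} and (i), the square $W$ is open in $\omega$, and so is every cell of the net that lies above $\gamma$. Nothing inside $W$ was resampled. Hence $W$ is active and $\mathcal M_W$ occurs in $\omega$.

At level $n$, the ten chains of the net form a connected set of cells. The chain in the middle row meets $K_W$ inside $W$, by \ref{T3}. The chain $\gamma$ visits the central $3\times3$ block of $W^*$ and also leaves $W^*$, so it shares a cell with one of the four outer chains. Follow the net from $K_W$ until it first meets $\gamma$. All cells before that point lie above $\gamma$, and so are open in $\omega$. This connects $K_W$ to $\gamma$ in $F_n\cap R^+$.

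By \eqref{e:count} and a union bound over the markings, the event in the lemma fails with probability at most
\[
\P(\mathcal P^c)+\frac{a^k}{c_R}\exp\Bigl(-\frac\nu2\,p^{25\lceil\sqrt k\rceil}\,b^{h-j}\Bigr).
\]
This tends to $0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:attach}]
Almost surely $F_Q\cap\partial Q$ contains no segment, and hence no continuum. By \ref{T1} and compactness, there is $\rho>0$ such that, with probability at least $1-\delta/2$, every continuum in $F_Q$ of diameter at least $\eta/4$ has a point at distance at least $\rho$ from $\partial Q$. Fix $j$ with $b^{-j}\le\min(\rho,\eta)/100$.

Apply Lemma \ref{l:attach} to the finitely many rectangles $R$ of level $j$ allowed there, and to their reflections in the diagonal. Let $k$ be large. By Fatou's lemma, with probability at least $1-\delta/2$ there are infinitely many $n$ for which its conclusion holds for all these rectangles. Assume both events occur.

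Fix $z$ and $\mathcal M$. By \ref{T2}, the point $z$ lies on a continuum $K\subset F_Q\cap B(z,\eta/4)$ of diameter at least $\eta/4$. Choose $y\in K$ at distance at least $\rho$ from $\partial Q$. For $n$ as above, take an open cell containing $y$, and let $S$ be its ancestor of level $j$. By \eqref{e:chain}, a chain of open cells meeting $K$ runs from $S$ out of the $3\times3$ block around $S$. It therefore crosses one of the four outer $1\times3$ rectangles of this block in the short direction.

So there is an active square $W$, with $\mathcal M_W$ occurring, such that $K_W$ is connected to $z$ within the intersection of $B(z,\eta/2)$ with the open cells of $Q$. Some $W$ does this for infinitely many $n$. By \ref{T1}, its cross is connected to $z$ in $F_Q\cap B(z,\eta/2)$. Since $B(z,\eta/2)\subset B(W,\eta)$, we get $z\in K_W^\eta$.
\end{proof}

\subsection{Multiscale analysis}

We say that $(z,u)$ is \emph{joined} to $(z',v)$ in a set if that set contains a directed path from the first point to the second. When the times are clear we omit them.

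\begin{proposition}\label{p:transport}
For every $\e>0$ there is $\ell$ with the following property. Let $J=[u,v]$ have endpoints in $\T$ and lie in a slot of level $\ell$. Then there is a Borel event $\cG(Q,J)$ of probability at least $1-\e$, depending only on boxes over $Q$, on which the following holds. If $Q$ has a cross at one of the instants $u+$ and $v-$, then it has a cross at both, and every point of $K_Q(u+)$ is joined in $A_Q$ to every point of $K_Q(v-)$.
\end{proposition}

\subsubsection*{Choice of scales}
Set $\e_0:=\min(\e,\nu/2)$, $k_0:=0$ and $\eta_0:=1$. Given $\e_i,k_i,\eta_i$, put $\eta_{i+1}:=b^{-k_i}/2$. Choose $k_{i+1}$ so large that $b^{-k_{i+1}}\le\eta_{i+1}$, and so that Proposition \ref{p:attach} holds at level $k_{i+1}$ with $\eta=\eta_{i+1}$ and $\delta=\e_i/4$. Then set
\[
m_i:=b^{2k_{i+1}}+1,\qquad N_i:=(2m_i+1)a^{k_{i+1}},\qquad \e_{i+1}:=\frac{\e_i}{4N_i}.
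\]
Note that $\eta_{i+1}\le\eta_i/2$ and $k_i\ge i$.

For a square $W$ of level $k_i$ that is active at $t$, write
\[
\sC_W(t):=K_W^{\eta_i}(t),\qquad \sD_W(t):=K_W^{4\eta_i}(t).
\]
These sets have diameters at most $3\eta_i$ and $9\eta_i$ respectively, and $\sD_Q=K_Q$. For active squares $V,V'$ of the same level $k_i$, the diameter bound gives
\begin{equation}\label{e:CD}
\sC_V(t)\cap\sC_{V'}(t)\ne\varnothing\quad\Longrightarrow\quad\sC_{V'}(t)\subset\sD_V(t).
\end{equation}

The \emph{pattern} $\Pi_i(t)$ records which squares $W$ of level $k_i$ and $V$ of level $k_{i+1}$ in $Q$ are active at $t$. It also records which pairs among the sets $\sD_W(t)$ and $\sC_V(t)$ intersect. By Lemma \ref{l:stable}, we may choose $\ell_0,\ell_1,\dots$ in turn, with $\ell_i\ge\max(k_{i+1},\ell_0)$, such that
\begin{equation}\label{e:pattern}
\P(\Pi_i(s)\ne\Pi_i(t))\le\frac{\e_i}{8N_i}\qquad\text{for all $s,t$ in a common slot of level }\ell_i.
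\end{equation}

\subsubsection*{Partitioning time}
Call $J=[u,v]$ \emph{$i$-admissible} if $u<v$ lie in $\T$ and $J$ lies in a slot of level $\ell_i$. Cut such an interval at the multiples of $a^{-\ell_0-k_{i+1}}$. This gives at most $a^{k_{i+1}}$ pieces. Let $L\ge\ell_{i+1}$ be the least integer such that all endpoints of pieces are multiples of $a^{-L}$ and all pieces are longer than $2m_ia^{-L}$.

From each end of each piece, cut off $m_i$ intervals of length $a^{-L}$. We call these intervals \emph{short}, and we call the remaining middle of each piece \emph{long}. The result is a deterministic partition of $J$ into at most $N_i$ intervals. Short intervals are $(i+1)$-admissible. Long intervals become $0$-admissible when time is multiplied by $a^{k_{i+1}}$. In the language of the introduction, the walker moves during short intervals and waits during long ones.

\subsubsection*{The good events}
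For $i$-admissible $J=[u,v]$, we define events $\cG_i^n(Q,J)$ by induction on $n$, for all $i$ at once. For a square $V$ of level $j$ with lower left corner $x_V$, the corresponding event $\cG^n_i(V,\cdot)$ is defined by applying the map
\begin{equation}\label{e:scale}
(x,t)\mapsto(b^j(x-x_V),\,a^jt)
\end{equation}
to the boxes of level greater than $j$ over $V$.

Let $\cG_i^0(Q,J)$ be the sure event. Let $\cG_i^{n+1}(Q,J)$ be the event that the following four conditions hold. In them, $V$ denotes a square of level $k_{i+1}$.
\begin{enumerate}[label=(G\arabic*)]
\item\label{G1} The pattern $\Pi_i$ takes a single value on all the instants $s+$ and $s'-$, as $[s,s']$ ranges over the partition of $J$.
\item\label{G2} Every point on a continuum in $F_Q(v-)$ of diameter at least $\eta_{i+1}$ lies in $\sC_V(v-)$ for some $V$ active at $v-$.
\item\label{G3} For each long interval $I$, every point on a continuum in $F_Q(u+)$ of diameter at least $\eta_{i+1}$ lies in $\sC_V(u+)$ for some $V$ active at $u+$ for which $\cG_0^n(V,I)$ occurs.
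\item\label{G4} For each short interval $I$, the event $\cG_{i+1}^n(Q,I)$ occurs.
\end{enumerate}
By induction these events decrease in $n$. Put $\cG_i:=\bigcap_n\cG_i^n$.

\begin{lemma}\label{l:good}
For all $i$ and all $i$-admissible $J$, we have $\P(\cG_i(Q,J))\ge1-\e_i$. On this event, \ref{G1}--\ref{G4} hold with the superscript $n$ removed.
\end{lemma}

\begin{proof}
We show by induction on $n$ that $\P(\cG_i^n(Q,J))\ge1-\e_i$ for all $i$ and $J$. Condition \ref{G1} involves at most $2N_i$ instants, so it fails with probability at most $\e_i/4$ by \eqref{e:pattern}. Condition \ref{G2} fails with probability at most $\e_i/4$ by Proposition \ref{p:attach} with the trivial marking.

For each long interval $I$, the events $\cG_0^n(V,I)$ form a marking. This follows from the induction hypothesis and $\e_0\le\nu/2$. There are at most $a^{k_{i+1}}$ long intervals, so Proposition \ref{p:attach} bounds the failure probability of \ref{G3} by $\e_i/4$. Finally, \ref{G4} fails with probability at most $N_i\e_{i+1}=\e_i/4$. This completes the induction.

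For the last assertion, only \ref{G3} needs comment. Given $I$ and the point, there are finitely many choices of $V$. One of them works for infinitely many $n$, and hence for all $n$.
\end{proof}

\subsubsection*{Constructing the path}
A \emph{task of type $i$ in $Q$} is a pair of points $(z,u),(z',v)$ such that
\begin{itemize}
\item $J=[u,v]$ is $i$-admissible and $\cG_i(Q,J)$ occurs, and
\item $z\in\sD_W(u+)$ and $z'\in\sD_W(v-)$ for some square $W$ of level $k_i$ active at both instants.
\end{itemize}
Tasks in a square $V\subset Q$ of level $j$ are defined through \eqref{e:scale}. For these we also require that the level-$j$ box containing $V\times J$ be open. Thus both endpoints of every task lie in $A_Q$. A task of type $i$ in a square of level $j$ has \emph{size} $b^{-j}\eta_i$ and \emph{index} $i+j$. Its duration is at most $a^{-j-\ell_i}\le a^{-(i+j)}$.

\begin{lemma}\label{l:split}
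Let $(z,u),(z',v)$ be a task of size $\sigma$. There are times $u=u_0<\dots<u_N=v$ and points $z=z_0,\dots,z_N=z'$ in $B(z,11\sigma)$ such that each pair $(z_{h-1},u_{h-1}),(z_h,u_h)$ is a task of larger index and of size at most $\sigma/2$.
\end{lemma}

\begin{proof}
By scaling, assume that the task has type $i$ in $Q$, and let $W$ be its square. Let $u_0,\dots,u_N$ be the partition of $[u,v]$.

Let $\cV$ be the set of active squares $V$ of level $k_{i+1}$ for which $\sC_V$ meets $\sD_W$. Declare $V,V'\in\cV$ adjacent if $\sC_V$ meets $\sC_{V'}$; in particular, each vertex is adjacent to itself. By \ref{G1}, this graph is the same at all instants that appear below.

The set $\sD_W(u+)$ is a continuum of diameter at least $b^{-k_i}\ge\eta_{i+1}$. By \ref{G3}, it is covered by the finitely many closed sets $\sC_V(u+)$ with $V\in\cV$, and each of these sets meets it. Hence the graph $\cV$ is connected. It has at most $m_i-1$ vertices.

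We now assign a square $V_h\in\cV$ to each time $u_h$ with $1\le h\le N-1$.
\begin{itemize}
\item By \ref{G3}, choose $V_1$ with $z\in\sC_{V_1}(u+)$.
\item By \ref{G2}, choose $V_{N-1}$ with $z'\in\sC_{V_{N-1}}(v-)$.
\item For each long interval $I=[u_{h-1},u_h]$, use \ref{G3} to choose $V\in\cV$ for which $\cG_0(V,I)$ occurs, and set $V_{h-1}=V_h=V$.
\end{itemize}
Successive assignments made in this way are separated by at least $m_i-1$ short intervals, except for the two ends of a long interval. Since $\cV$ is connected, we can fill in the remaining $V_h$ so that consecutive squares are adjacent.

The square $V_h$ has a cross at $u_h-$ and at $u_h+$. These crosses intersect, so we may choose
\[
z_h\in K_{V_h}(u_h-)\cap K_{V_h}(u_h+).
\]
Its distance from $z$ is at most $3\eta_{i+1}+9\eta_i\le11\eta_i$. Also $|z'-z|\le9\eta_i$, since both points lie in $B(W,4\eta_i)$.

On a long interval, the two endpoints form a task of type $0$ in $V_h$. The required box is open because $V_h$ is active and $\ell_i\ge k_{i+1}$. This task has size $b^{-k_{i+1}}\le\eta_{i+1}$ and index $k_{i+1}>i$.

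On a short interval $[u_{h-1},u_h]$, the endpoints form a task of type $i+1$ in $Q$, by \ref{G4} and \eqref{e:CD}. Its square is $V_h$ if $h<N$, and $V_{N-1}$ if $h=N$. This task has size $\eta_{i+1}$ and index $i+1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:transport}]
Take $\ell=\ell_0$ and $\cG=\cG_0$. On this event, \ref{G1} shows that $Q$ has a cross at both of $u+$ and $v-$, or at neither. Any $z\in K_Q(u+)$ and $z'\in K_Q(v-)$ then form a task of size $1$ and index $0$.

Apply Lemma \ref{l:split} repeatedly. Tasks of generation $n$ have size at most $2^{-n}$ and duration at most $a^{-n}$. Let $x_n:[u,v]\to Q$ interpolate linearly between their endpoints. Then $\|x_{n+1}-x_n\|_\infty\le22\cdot2^{-n}$, so $x_n$ converges uniformly to a continuous function $x$. The graph of $x$ passes through the endpoints of all tasks. These endpoints lie in the closed set $A_Q$, and their times are dense in $[u,v]$. Hence the whole graph lies in $A_Q$.
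\end{proof}

\subsection{Proof of Theorem \ref{t:main}(a)}

Call a point \emph{percolating} at an instant $t$ if it lies in an unbounded component of $F(t)$. We will prove that almost surely
\begin{equation}\label{e:goal}
\text{every point percolating at $0+$ is joined in $A$ to every point percolating at $1-$.}
\end{equation}
We will also prove that almost surely some point is percolating at both $0-$ and $0+$. The law of $A$ is invariant under integer shifts of time, so concatenation then gives the theorem.

\smallskip\noindent\textbf{Step 1: Large squares.}
Let $Q_m$ be a square of side $b^m$ with integer corners and with center within distance $1$ of the origin. Let $Q_m^\circ$ be the concentric square of one fifth the side. Define $F_{Q_m}$ and its cross using all levels $k\ge1$ inside $Q_m$. Up to scaling, this is the model over $Q$ conditioned on the retention of its first $m$ levels.

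Let $E$ be the event that $F_Q$ contains lengthwise crossings of $[0,1]\times[\frac15,\frac25]$, of $[0,1]\times[\frac35,\frac45]$, and of their reflections in the diagonal. It has positive probability. By L\'evy's zero--one law, its conditional probability given the first $m$ levels tends to $\mathbf 1_E$. Since $E$ is increasing, its probability given that all these levels are retained tends to $1$. The four crossings belong to the cross and surround the central square. By \ref{T2}, at any given instant,
\begin{equation}\label{e:big}
\P\bigl(Q_m\text{ has a cross that contains every percolating point of }Q_m^\circ\bigr)\longrightarrow1.
\end{equation}
By Theorem \ref{t:ccd}, with probability tending to $1$ the square $Q_m^\circ$ contains percolating points at $0-$ and at $0+$. The two crosses of $Q_m$ then consist of percolating points, and they intersect. This proves the second assertion above.

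For fixed $m$, conditioning on the retention of all boxes of levels at most $m$ in $Q\times[0,1]$ multiplies failure probabilities by at most a constant. Hence the conclusion of Proposition \ref{p:transport} holds for $Q_m$, over both $[0,\delta]$ and $[1-\delta,1]$, with probability tending to $1$ as $\delta=a^{-L}\to0$.

\smallskip\noindent\textbf{Step 2: Waiting for a long time.}
Let $W$ be a square of level $0$, and let $J=[u,v]\subset[0,1]$ have endpoints in $\T$. Take $\ell$ from Proposition \ref{p:transport} with $\e=\nu/2$, and cut $J$ at the multiples of $a^{-\ell}$.

For each piece $I$, consider the event that $\cG(W,I)$ occurs and $W$ has a cross at the start of $I$. It has probability at least $\nu/2$. The configurations that dominate a configuration in this event form an increasing event, which is analytic and hence measurable. Let $\mathcal S_W(J)$ be the intersection of these increasing events over all pieces. It depends only on boxes over $W$. By Harris's inequality, its probability is at least $(\nu/2)^{a^\ell}$.

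On $\mathcal S_W(J)$ there are continua $K\subset F_W(u+)$ and $K'\subset F_W(v-)$, each meeting all four sides of $W$, such that every point of $K$ is joined in $A$ to every point of $K'$. This is clear for one piece. Consecutive pieces can be concatenated by \ref{T3}.

Let $Y_W$ be the increasing event that, at both $0+$ and $1-$, the square $W$ has a cross consisting of percolating points. It has positive probability. Indeed, it occurs if at both instants $W$ contains a percolating point and $W^*$ carries a net. By Harris's inequality again,
\[
\P(Y_W\cap\mathcal S_W(J))\ge\kappa
\]
for some $\kappa>0$ independent of $W$ and $J$. We claim that
\begin{equation}\label{e:relay}
\inf_J\ \P\bigl(Y_W\cap\mathcal S_W(J)\text{ occurs for some }W\subset Q_m^\circ\bigr)\longrightarrow1.
\end{equation}

Given $\e\in(0,1)$, approximate $\mathbf 1_{Y_W}$ within $\e\kappa/8$ in $L^1$ by translates $Y_W'$ of an indicator that depends on finitely many boxes. The variables $Y_W'\mathbf 1_{\mathcal S_W(J)}$ have means at least $7\kappa/8$, and their range of dependence is bounded uniformly in $J$. For large $m$, Chebyshev's inequality shows that their average over $W\subset Q_m^\circ$ exceeds $\kappa/2$ with probability at least $1-\e/2$. By Markov's inequality, the average of $|\mathbf 1_{Y_W}-Y'_W|$ exceeds $\kappa/2$ with probability at most $\e/4$. This proves \eqref{e:relay}.

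\smallskip\noindent\textbf{Step 3: Gluing.}
Fix a bounded set $Z$ and $\e>0$. Choose $m$ so large that $Z\subset Q_m^\circ$ and the probabilities in \eqref{e:big} and \eqref{e:relay} exceed $1-\e$. Then choose $\delta=a^{-L}$ so small that each of the following has probability at least $1-\e$.
\begin{itemize}
\item The conclusion of Proposition \ref{p:transport} holds for $Q_m$ over $[0,\delta]$ and over $[1-\delta,1]$.
\item The list of level-$0$ squares whose crosses exist and lie in $K_{Q_m}$ is the same at $0+$ as at $\delta-$, and the same at $1-$ as at $(1-\delta)+$.
\end{itemize}
The second requirement can be met by Lemma \ref{l:stable}. With probability at least $1-5\e$, these two events occur, the event in \eqref{e:big} occurs at $0+$ and at $1-$, and $Y_W\cap\mathcal S_W([\delta,1-\delta])$ occurs for some $W\subset Q_m^\circ$.

Let $K,K'$ be the continua of Step 2 for this $W$. Choose $y\in K\cap K_W(\delta-)$ and $y'\in K'\cap K_W((1-\delta)+)$. Then $y\in K_{Q_m}(\delta-)$ and $y'\in K_{Q_m}((1-\delta)+)$. If $z,z'\in Z$ are percolating at $0+$ and $1-$ respectively, then they lie in the crosses of $Q_m$ at those instants. So we can join the points
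\[
(z,0),\quad(y,\delta),\quad(y',1-\delta),\quad(z',1)
\]
in this order. Since $\e$ and $Z$ were arbitrary, \eqref{e:goal} follows. \qed

\section{Absence of directed paths}\label{s:absence}

We now allow any $d\ge1$. The first lemma turns the disconnectedness of the sections into a speed limit.

\begin{lemma}\label{l:speed}
Suppose $p<p_c(d)$. There is $L<\infty$ such that, for every level-$0$ cube $S$ and every integer $N\ge1$,
\[
\P\bigl(A\text{ contains a directed path over }[0,N]\text{ with }x(0)\in S\text{ and }|x(N)-x(0)|\ge LN\bigr)\le e^{-N}.
\]
\end{lemma}

\begin{proof}
Let $O_m(S)$ be the event that $F_m$ contains a path from $S$ to the boundary of $B(S,1)$, inside $B(S,1)$. Since $F$ contains no continuum, \ref{T1} gives $\P(O_m(S))\to0$ as $m\to\infty$. These events have a range of dependence that is bounded uniformly in $m$. If a path in $F_m$ has diameter at least $4$, then $O_m(S')$ occurs for every level-$0$ cube $S'$ that it meets. A Peierls argument therefore lets us fix $m$ so that
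\begin{equation}\label{e:decay}
\P(F_m\text{ contains a path from $S$ of diameter at least }r)\le Ce^{-cr}\qquad\text{for all }r>0.
\end{equation}

Write $S\to S'$ if the union of the open level-$m$ boxes in $\R^d\times[0,1]$ contains a directed path over $[0,1]$ from $S$ to $S'$. During each slot of level $m$, the spatial projection of such a path lies in a copy of $F_m$. Suppose the path reaches distance $r$ from its starting point, and stop it when it first does so. In one of the $a^m$ slots, its projection has diameter at least $ra^{-m}$ and starts within distance $r$ of $S$. By \eqref{e:decay} and a union bound,
\[
\P(S\to S')\le Ce^{-c|S-S'|},
\]
where $|S-S'|$ is the distance between the centers. Hence for some $\lambda>0$,
\[
H:=\sum_{S'}\P(S\to S')\,e^{\lambda|S-S'|}<\infty.
\]

By continuity, a directed path in $A$ over $[0,N]$ gives cubes $S=S_0\to S_1\to\dots\to S_N$. The arrows refer to successive unit time intervals, so they are independent. Summing over the cubes bounds the probability in the lemma by $H^Ne^{-\lambda(LN-1)}$. For large $L$, this is at most $e^{-N}$ for all $N\ge1$.
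\end{proof}

\begin{lemma}\label{l:vertical}
For any $p<1$, almost surely $A$ contains no directed path with constant $x$.
\end{lemma}

\begin{proof}
Fix $u<v$ in $\T$ and a bounded set of positions. Suppose $\{x\}\times[u,v]\subset A$, and let $S$ be a level-$k$ cube containing $x$. In each level-$k$ slot inside $[u,v]$, one of the $3^d$ boxes over $S$ and its neighbors is retained. For large $k$, the probability that some such $S$ exists is at most
\[
Cb^{dk}\bigl(1-(1-p)^{3^d}\bigr)^{(v-u)a^k}.
\]
This tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t:absence} and \ref{t:main}(b)]
Ignoring the first $k$ levels enlarges $A$. The map $(x,t)\mapsto(b^kx,a^kt)$ sends the enlarged set to a copy of $A$. Fix $u<v$ in $\T$ and a bounded set $Z$. Apply Lemma \ref{l:speed} with $N=(v-u)a^k$ to each of the $O(b^{dk})$ level-$k$ cubes that meet $Z$.

By the Borel--Cantelli lemma, almost surely every directed path in $A$ over $[u,v]$ that starts in $Z$ satisfies
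\[
|x(v)-x(u)|\le L\,(a/b)^k\,(v-u)\qquad\text{for all large }k.
\]
This holds simultaneously for all $u<v$ in $\T$ and all starting points. If $a=b$, every directed path in $A$ is therefore Lipschitz, which Theorem \ref{t:bjj} excludes. If $a<b$, every directed path has constant $x$, which Lemma \ref{l:vertical} excludes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:aniso}(b)]
Suppose $\theta(n,2)$ does not tend to $0$. Then with positive probability the event defining it occurs for infinitely many $n$. An $n$-lattice path has speed $(a/b)^n\le1$. So one that joins the two spheres contains a piece of duration $\frac12$ inside a fixed bounded set. By the Arzel\`a--Ascoli theorem, a subsequence of these pieces converges to a Lipschitz directed path in $A$. If $a<b$, the limit has constant $x$. This contradicts Theorem \ref{t:bjj} or Lemma \ref{l:vertical}.
\end{proof}

\section{Unrectifiable directed percolation in the plane}\label{s:aniso}

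We prove Theorem \ref{t:aniso}(a). By setting $x_2=\dots=x_d=0$, it suffices to treat $d=1$. We organize the holes by the familiar scheme of tolerating one small cluster of defects per block, as in \cite{CCD88,Gac01}.

\subsection{Bad blocks}

Since $a>b$, we can fix $r$ so that $\alpha:=a^r$ and $\beta:=b^r$ satisfy $\beta\ge200$ and $\alpha\ge2\beta$. For $j\in\Z$, a \emph{block of rank $j$} is a closed rectangle of the grid $\beta^{-j}\Z\times\alpha^{-j}\Z$. We measure distances at rank $j$ by
\[
\rho_j\bigl((x,t),(y,s)\bigr):=\max\bigl(\beta^j|x-y|,\ \alpha^j|t-s|\bigr).
\]

A block of rank $j\ge0$ is \emph{damaged} if it contains a deleted box with level in $(rj,rj+r]$. Blocks of negative rank are never damaged. Every deleted box lies in a damaged block. The probability $q$ that a block of nonnegative rank is damaged tends to $0$ as $p\to1$.

The \emph{bad} blocks form the smallest family with two properties:
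\begin{itemize}
\item every damaged block is bad;
\item a block of rank $j$ is bad if its $3\times3$ neighborhood contains two bad blocks of rank $j+1$ at $\rho_{j+1}$-distance greater than $4$ from each other.
\end{itemize}

\begin{lemma}\label{l:bad}
If $4q(9\alpha\beta)^2\le1$, then a block of rank $j$ is bad with probability at most $2q\min(1,2^j)$.
\end{lemma}

\begin{proof}
First ignore all damage at ranks above some $n$. By downward induction on $j$, the status of a block of rank $j$ depends only on boxes within $\rho_j$-distance $2$ of it, since $1+2/\beta\le2$. Blocks at distance greater than $4$ are thus independent. The probabilities $\e_j$ of being bad satisfy
\[
\e_j\le q\mathbf 1_{\{j\ge0\}}+(9\alpha\beta)^2\e_{j+1}^2.
\]
This gives $\e_j\le2q$ for $j\ge0$, and $\e_j\le\e_{j+1}/2$ for $j<0$. The family of bad blocks increases with $n$, so we may let $n\to\infty$.
\end{proof}

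\subsection{Constructing the path}

Fix an interval $J$. Call a function $x:J\to\R$ \emph{$j$-safe} if its Lipschitz constant is at most $(\alpha/\beta)^j$ and its graph has $\rho_j$-distance at least $3$ from every bad block of rank $j$.

\begin{lemma}\label{l:bump}
If $x$ is $j$-safe, then there is a $(j+1)$-safe function $\tilde x$ with $|\tilde x-x|\le18\beta^{-j-1}$. Moreover, $\tilde x(t)=x(t)$ unless a bad block of rank $j+1$ lies within $\rho_{j+1}$-distance $60$ of $(x(t),t)$.
\end{lemma}

\begin{proof}
Use units in which blocks of rank $j+1$ are unit squares. In these units $x$ has Lipschitz constant at most $\beta/\alpha\le\frac12$. Call a bad block of rank $j+1$ an \emph{obstacle} if it is within distance $21$ of the graph of $x$.

Suppose two obstacles are separated in time by at most $100$. Then both lie entirely within distance $166$ of a single point of the graph. As $\alpha\ge\beta\ge200$, they lie in the $3\times3$ neighborhood of a rank-$j$ block containing that point. This block is not bad, so the two obstacles are within distance $4$ of each other. It follows that the obstacles fall into groups, each contained in a square of side $6$, and that different groups are separated in time by more than $100$.

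Consider a group, and let $t_0$ be the midpoint of its range of times. If the graph stays at distance at least $3$ from the group, do nothing. Otherwise, add to $x$ a bump that equals $18$ on $[t_0-6,t_0+6]$ and falls linearly to $0$ at $t_0\pm42$. Different bumps have disjoint supports, and none affects the window $[t_0-6,t_0+6]$ of another group. The resulting function $\tilde x$ has Lipschitz constant at most $1$.

Suppose a bump was added, and let $(x(s),s)$ be within distance $3$ of its group. Then $|s-t_0|\le6$, and the spatial coordinates of the group are at most $x(s)+9$. For $|t-t_0|\le6$ we have $\tilde x(t)\ge x(s)-6+18$, which clears the group by $3$. At all other times the group is at time distance at least $3$. Bad blocks that are not obstacles remain at distance at least $21-18=3$. So $\tilde x$ is $(j+1)$-safe.

Finally, if this bump is nonzero at $t$, then $|t-s|\le48$. The group is then within distance $51$ of $(x(t),t)$.
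\end{proof}

\begin{proof}[Proof of Theorem \ref{t:aniso}(a)]
Take $p$ so close to $1$ that Lemma \ref{l:bad} applies. By the Borel--Cantelli lemma, almost surely there is $j_*\le0$ such that, for all $j\le j_*$, no bad block of rank $j$ lies within $\rho_j$-distance $60$ of the origin. We may take $j_*=0$ with probability at least $1-Cq$. This is at least $\frac12$ for $p$ near $1$.

Fix $i\le j_*$ and let $J=[-\alpha^{-i},\alpha^{-i}]$. The function $x_i\equiv0$ is $i$-safe on $J$. Lemma \ref{l:bump} produces $j$-safe functions $x_j$ for all $j\ge i$, and $x_j(0)=0$ for $j\le j_*$. For $l\ge j$,
\[
|x_l-x_j|\le18\sum_{h>j}\beta^{-h}\le\beta^{-j}/10.
\]
Hence $x_l$ converges uniformly to a function $x$ with $|x(0)|\le\beta^{-j_*}/10$. The graphs of $x$ and of every $x_l$ with $l\ge j$ have $\rho_j$-distance at least $2.9$ from the bad blocks of rank $j$. In particular, the graph of $x$ avoids all deleted boxes, and so it lies in $A$.

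For $s,t\in J$, choose $j$ with $\alpha^{-j}<|t-s|\le\alpha^{1-j}$. Comparing $x$ with $x_j$ gives
\[
|x(t)-x(s)|\le(\alpha/\beta)^j|t-s|+\beta^{-j}/5\le C|t-s|^{\log b/\log a}.
\]
The constant does not depend on $i$. Letting $i\to-\infty$ and using the Arzel\`a--Ascoli theorem gives the required function on $\R$.

It remains to construct lattice paths. Assume $j_*=0$, and choose $i$ with $\alpha^{-i}\ge M$. Given $n\ge1$, take $j\ge0$ with $rj<n\le r(j+1)$. In units of the level-$n$ lattice, $x_j$ has Lipschitz constant at most $1$. Start at time $0$ from a lattice point nearest to $x_j(0)$, and always step towards the value of $x_j$ at the next lattice time. By induction, this $n$-lattice path is within $b^{-n}$ of $x_j$ at lattice times. It is therefore within $2b^{-n}\le2\beta^{-j}$ of $x_j$ at all times.

The path thus avoids all damaged blocks of rank at most $j$, and hence all deleted boxes of level at most $n$. So it lies in $A_n$. It starts inside the unit sphere and runs until time at least $M$. This shows that $\theta(n,M)\ge\frac12$.
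\end{proof}

\appendix

\section{Proof of Lemma \ref{l:cross}}\label{a:cross}

Consider events stating that $F$ contains finitely many prescribed crossings of rectangles. Call such an event \emph{possible} if it has positive probability. Retaining all squares of levels at most $k$ in a bounded region has positive probability. So an event is possible for $F$ if and only if it is possible for the set built from the levels above $k$. That set has the law of $b^{-k}F$, which is invariant under translation by $b^{-k}\Z^2$. Hence possible events remain possible under translations by $\Z[1/b]^2$, dilations by powers of $b$, and symmetries of the square. By Harris's inequality, they are also closed under finite intersections.

By Theorem \ref{t:ccd}, with positive probability there is a path in $F\cap[0,1]^2$ from the left side to the right side. Stop it when it first reaches the right side. Almost surely its endpoint is not a corner. If the path misses the top or the bottom, then its width exceeds its height. Otherwise it touches both before its final time, and some initial part has height $1$ and width less than $1$. In either case $F$ contains a path whose width and height differ.

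By countability and symmetry, there are therefore $w>h>0$ in $\Z[1/b]$ such that a left--right crossing of $[0,w]\times[0,h]$ is possible. A top--bottom crossing of an $h\times h$ square is then possible as well. Consecutive translates of the rectangle by $(w-h,0)$ overlap in such squares. Gluing these crossings by \ref{T3} shows that arbitrarily long rectangles of height $h$ can be crossed lengthwise. After a dilation and a translation, such a crossing contains a left--right crossing of the given rectangle $R$. The other direction follows by symmetry. \qed

\end{document}
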